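\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\D{{\cal D}}
\def\M{{\cal M}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\Ker{{\mathrm{Ker}\,}}

\begin{document}

\title{Closed one-forms and the conformal invariance of the Floquet
multipliers of tori in the four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Weierstrass representation attaches a double-periodic Dirac operator
to a torus in $\R^4$. This paper gives a short elementary proof of the
theorem of Grinevich and Taimanov \cite[Theorem 4]{GT} that

\begin{itemize}
\item
the set of Floquet multipliers of this operator is unchanged by every
conformal transformation of $\bar{\R}^4$ which sends no point of the torus
to infinity
\end{itemize}

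\noindent (see Theorem \ref{main} and Corollary \ref{families}).

We write the torus as a function $f$ with values in $2\times2$ matrices and
divide the solutions of the Dirac equation by the spinor that defines the
torus. The potential then drops out:

\begin{itemize}
\item
the Dirac equation for the quotient $u$ says that the form $f\,du$ is
closed. If $f\,du=d\tilde u$, then $f^{-1}d\tilde u=du$ is closed, and this
is the Dirac equation of the inverted torus
\end{itemize}

\noindent (see Lemma \ref{closed} and Theorem \ref{transform}).

The argument also controls multiplicities. It shows that

\begin{itemize}
\item
the dimension of the space of Floquet functions is preserved for all
multipliers except that of the defining spinor, and for the Clifford torus
this remaining dimension can drop from $4$ to $2$
\end{itemize}

\noindent (see Theorem \ref{main} and \S\ref{example}). This agrees with the
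gluing of points of the spectral curve found in \cite{GT}.

For tori in $\R^3$ the invariance was conjectured by Taimanov and proved by
Grinevich and Schmidt \cite{GS}, who also report an unpublished
quaternionic proof by Pinkall. We know of three published approaches.

1) In \cite{GS,GT} an infinitesimal conformal transformation is identified
with an infinitesimal Darboux transformation, and one moves along a path in
the conformal group. The Darboux kernel is undefined at one multiplier,
which is recovered in \cite{GT} from the analyticity of the multiplier set.

2) Bohle, Leschke, Pedit and Pinkall \cite{BLPP} define the spectrum by a
M\"obius invariant quaternionic holomorphic line bundle. One must then
compare this bundle with those of the Weierstrass representation, as is
done by Bohle and Taimanov \cite{BT}.

3) Taimanov \cite{T3} for $\R^3$, and Matuev and Taimanov \cite{MT} for
$\R^4$, show that the inversion acts by a Moutard transformation. They
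compute the new potential and use its explicit form to verify the new Dirac
equation for the transformed solutions. The multipliers are then kept by
choosing the integration constants suitably, as noted in \cite{T3}.

The last two approaches are the closest to ours, and we share ingredients
with them. The matrix form of the Weierstrass formulas and the spinors of
the inverted surface (Lemma \ref{spinors}) are in \cite{MT}, and our map
$u\mapsto\tilde u$ is the Moutard transformation in other variables
(Remark 1). The relation $d\tilde u=f\,du$ occurs in \cite[\S2]{BT}, where
it is used to prove regularity at the planar ends of a minimal torus, and
it is implicit in the description of Darboux transforms in \cite{BLPP}.
Primitives with a prescribed multiplier are used in \cite{GS,GT,BT}.

The simplification consists in making this one relation carry the proof.
The Floquet functions of the two tori are compared by a statement about an
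arbitrary periodic invertible matrix function. It involves no potential, no
line bundle and no conformal structure, and one integral gives both the
correspondence and its inverse. No flows and no analytic theory of the
spectrum are needed. All lemmas are proved below, and the only external
result in the proof is Liouville's theorem.

\section{The Weierstrass representation and the multiplier set}

\subsection{The Weierstrass representation in matrix form}

Let a torus $T$ be given by a conformal immersion
$(x^1,\dots,x^4):\C/\Lambda\to\R^4$. All functions are smooth and defined
on $\C$, and ``periodic'' refers to the lattice $\Lambda$. A {\sl
Weierstrass representation} of $T$ \cite{K,PP,T1} consists of a periodic
potential $U$ and solutions of $\D\psi=0$, $\D^\vee\varphi=0$, where
$$
\D=\begin{pmatrix}U&\partial\\-\bar\partial&\bar U\end{pmatrix},\qquad
\D^\vee=\begin{pmatrix}\bar U&\partial\\-\bar\partial&U\end{pmatrix},
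$$
such that
\begin{equation}\label{weier}
\begin{split}
d(x^1-ix^2)&=i\varphi_1\psi_1\,dz-i\varphi_2\psi_2\,d\bar z,\\
d(x^3-ix^4)&=\bar\varphi_2\psi_1\,dz+\bar\varphi_1\psi_2\,d\bar z.
\end{split}
\end{equation}
As in \cite{GT}, either of $\D$ and $\D^\vee$, in any such representation,
may be taken as the Dirac operator of $T$. We fix an arbitrary
representation.

Let $\HH$ be the real algebra of quaternions, realized by the matrices
$\left(\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\right)$.
Such a matrix is determined by its first column, or by its first row, and
is invertible unless it is zero. We identify $\R^4$ with $\HH$ by writing
the immersion as
$$
f=\begin{pmatrix}x^1-ix^2&x^4-ix^3\\-x^4-ix^3&x^1+ix^2\end{pmatrix},
$$
and introduce the $\HH$-valued functions and forms
$$
\Psi=\begin{pmatrix}\psi_1&-\bar\psi_2\\ \psi_2&\bar\psi_1\end{pmatrix},
\qquad
\Phi=\begin{pmatrix}\varphi_1&\varphi_2\\
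-\bar\varphi_2&\bar\varphi_1\end{pmatrix},
$$
$$
\theta=\begin{pmatrix}i\,dz&0\\0&-i\,d\bar z\end{pmatrix},\qquad
Q=\begin{pmatrix}0&\bar U\\-U&0\end{pmatrix}i\,dz\wedge d\bar z.
$$
For a column $\chi$ we have
$\theta\wedge d\chi=(\bar\partial\chi_1,\partial\chi_2)^\top\,
i\,dz\wedge d\bar z$, and so
\begin{equation}\label{diracform}
\D\chi=0\iff\theta\wedge d\chi=Q\chi,\qquad
\D^\vee\chi=0\iff d\chi^\top\wedge\theta=\chi^\top Q.
\end{equation}
The formulas (\ref{weier}) amount to the first column of
$df=\Phi\theta\Psi$. Thus a Weierstrass representation is the same as an
$\HH$-valued solution of
\begin{equation}\label{system}
df=\Phi\,\theta\,\Psi,\qquad
\theta\wedge d\Psi=Q\Psi,\qquad
d\Phi\wedge\theta=\Phi Q
\end{equation}
in which $Q$ is periodic and has zero diagonal.

Since $f$ is an immersion, $\Phi$ and $\Psi$ are invertible. The third
equation therefore follows from the first two, because
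$0=d(df)=(d\Phi\wedge\theta-\Phi Q)\Psi$.

Transposing (\ref{system}), we get a representation of $f^\top$, the image
of the torus under the reflection $x^4\mapsto-x^4$. In it $\psi$ and
$\varphi$ change places, and so do $\D$ and $\D^\vee$.

\subsection{The multiplier set}

Let $\kappa:\Lambda\to\C\setminus\{0\}$ be a homomorphism, which we identify
with the pair $(\kappa_1,\kappa_2)$ of its values on a basis of $\Lambda$.
A function or a form {\sl has multiplier} $\kappa$ if the translation by
each $\gamma\in\Lambda$ multiplies it by $\kappa(\gamma)$. The solutions of
$\D\chi=0$ with multiplier $\kappa$, called Floquet functions, form a
complex vector space $\Ker\D(\kappa)$. The {\sl multiplier set} is
$$
\M(\D)=\{\kappa:\ \Ker\D(\kappa)\ne0\}.
$$
The same notation is used for $\D^\vee$.

It is known that the defining spinors are themselves Floquet functions
\cite[\S4]{GT}. We include a proof.

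\begin{lemma}\label{real}
The function $\Psi$ has a real multiplier $\hat\kappa$, and $\Phi$ has
multiplier $1/\hat\kappa$.
\end{lemma}

{\it Proof}. Fix $\gamma\in\Lambda$ and put $H=\Psi(z+\gamma)\Psi(z)^{-1}$
and $G=\Phi(z+\gamma)^{-1}\Phi(z)$. Since $df$ is periodic,
$\theta H=G\theta$. Comparing the coefficients of $dz$ and $d\bar z$ gives
$G=H=\mathrm{diag}(h,\bar h)$. The second equation of (\ref{system}) at the
point $z+\gamma$ now becomes
$$
\theta\wedge dH=QH-HQ.
$$
The left side is diagonal and the right side has zero diagonal, so
$\bar\partial h=0$ and $U(h-\bar h)=0$. If $U$ vanished identically, then
by (\ref{weier}) all $\partial x^k$ would be holomorphic, and the $x^k$
would be harmonic on the torus, hence constant. So the entire function $h$
is real on a nonempty open set, and it is a real constant
$\hat\kappa(\gamma)$. \hfill$\Box$

\medskip

For a periodic $2\times2$ matrix function $f$ put
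$$
E_\kappa(f)=\{u:\C\to\C^2:\ u\mbox{ has multiplier }\kappa
\mbox{ and }f\,du\mbox{ is closed}\}.
$$

\begin{lemma}\label{closed}
For every $\kappa$,
$$
\Ker\D(\kappa\hat\kappa)=\Psi\cdot E_\kappa(f),\qquad
\Ker\D^\vee(\kappa/\hat\kappa)=\Phi^\top\cdot E_\kappa(f^\top).
$$
\end{lemma}

{\it Proof}. The function $\chi=\Psi u$ has multiplier $\kappa\hat\kappa$
exactly when $u$ has multiplier $\kappa$. By (\ref{system}),
$$
\Phi\,(\theta\wedge d\chi-Q\chi)=\Phi\theta\Psi\wedge du
=df\wedge du=d(f\,du).
$$
Together with (\ref{diracform}) this proves the first equality. The second
is the first one applied to $f^\top$. \hfill$\Box$

\section{The transformation of Floquet functions}

\begin{theorem}\label{transform}
Let $f$ be any periodic function with values in $GL(2,\C)$. If
$\kappa(\gamma)\ne1$ for some $\gamma\in\Lambda$, then
\begin{equation}\label{integral}
\tilde u(z)=\frac1{\kappa(\gamma)-1}\int_z^{z+\gamma}f\,du
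\end{equation}
defines an isomorphism $E_\kappa(f)\to E_\kappa(f^{-1})$. If $\kappa=1$,
then both spaces are nonzero.
\end{theorem}

{\it Proof}. The form $f\,du$ is closed and has multiplier $\kappa$.
Translating the path of integration shows that $\tilde u$ has multiplier
$\kappa$, and differentiating at the two endpoints gives
$$
d\tilde u=\frac{\kappa(\gamma)f\,du-f\,du}{\kappa(\gamma)-1}=f\,du.
$$
Hence $f^{-1}d\tilde u=du$ is closed, that is,
$\tilde u\in E_\kappa(f^{-1})$. The formula (\ref{integral}) for $f^{-1}$
takes $\tilde u$ to $(u(z+\gamma)-u(z))/(\kappa(\gamma)-1)=u(z)$. By the
symmetry between $f$ and $f^{-1}$, the two maps are mutually inverse.

For $\kappa=1$ both spaces contain the constants. \hfill$\Box$

\section{Proof of the invariance theorem}

To apply Lemma \ref{closed} to the inverted torus, we need a representation
of it with the same $\hat\kappa$.

\begin{lemma}\label{spinors}
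If $f$ has no zeros, then $\tilde\Phi=f^{-1}\Phi$ and
$\tilde\Psi=\Psi f^{-1}$ define a Weierstrass representation of
$\tilde f=-f^{-1}$, and $\tilde\Psi$ has multiplier $\hat\kappa$.
\end{lemma}

{\it Proof}. We have
$d\tilde f=f^{-1}df\,f^{-1}=\tilde\Phi\theta\tilde\Psi$ and
$$
\theta\wedge d\tilde\Psi
=\theta\wedge(d\Psi-\Psi f^{-1}df)f^{-1}
=(Q-\theta\wedge K\theta)\tilde\Psi,\qquad K=\Psi f^{-1}\Phi.
$$
The $\HH$-valued form $\theta\wedge K\theta$ is periodic by Lemma
\ref{real}, and its diagonal vanishes because
$dz\wedge dz=d\bar z\wedge d\bar z=0$. So the first two equations of
(\ref{system}) hold with $\tilde Q=Q-\theta\wedge K\theta$, and they imply
the third. The multiplier is unchanged since $f$ is periodic. \hfill$\Box$

\begin{theorem}\label{main}
Let $\D$ and $\D^\vee$ be the operators of a Weierstrass representation of
a torus $T$, and let $g$ be a conformal transformation of $\bar{\R}^4$ with
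$g(T)\subset\R^4$.

1. If $g$ preserves orientation, then $g(T)$ has a Weierstrass
representation with the same $\hat\kappa$ whose operators satisfy
$$
\M(\tilde\D)=\M(\D),\qquad \M(\tilde\D^\vee)=\M(\D^\vee).
$$
Moreover, $\Ker\tilde\D(\kappa)\cong\Ker\D(\kappa)$ for
$\kappa\ne\hat\kappa$, and
$\Ker\tilde\D^\vee(\kappa)\cong\Ker\D^\vee(\kappa)$ for
$\kappa\ne1/\hat\kappa$.

2. If $g$ reverses orientation, then $g(T)$ has a Weierstrass
representation for which these equalities and isomorphisms hold with
$\tilde\D$ and $\tilde\D^\vee$ exchanged.
\end{theorem}

{\it Proof}. Consider three kinds of transformations.

a) An orientation-preserving similarity has the form $f\mapsto pfq+r$ with
constant $p,q,r\in\HH$. The pair $p\Phi$, $\Psi q$ solves (\ref{system})
for the new torus with the same $Q$, so the operators and $\hat\kappa$ do
not change.

b) The reflection $f\mapsto f^\top$ exchanges $\D$ and $\D^\vee$.

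c) The inversion $f\mapsto-f^{-1}$ preserves orientation, since its
differential is $v\mapsto f^{-1}vf^{-1}$. For a torus avoiding the origin,
take the representation of Lemma \ref{spinors}. If $\kappa\ne1$, then Lemma
\ref{closed} and Theorem \ref{transform} give
$$
\Ker\D(\kappa\hat\kappa)\cong E_\kappa(f)\cong E_\kappa(f^{-1})
=E_\kappa(\tilde f)\cong\Ker\tilde\D(\kappa\hat\kappa).
$$
If $\kappa=1$, all these spaces are nonzero. Hence $\M(\tilde\D)=\M(\D)$.
The same chain with $f^\top$ and $1/\hat\kappa$ applies to $\D^\vee$.

By Liouville's theorem, a conformal transformation of $\bar{\R}^4$ fixing
$\infty$ is a similarity. It is therefore of kind a), followed by b) if it
reverses orientation. If $g$ does not fix $\infty$, then
$c=g^{-1}(\infty)$ lies in $\R^4\setminus T$, and $g$ is the map
$f\mapsto-(f-c)^{-1}$ followed by a transformation fixing $\infty$. This
proves the theorem. \hfill$\Box$

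\medskip

A torus has many representations. The next statement shows that following
a representation by continuity, as in \cite{GT}, leads to the same
multiplier sets.

\begin{corollary}\label{families}
Let $g_\tau$ be a continuous path of conformal transformations with
$g_0=\mathrm{id}$ and $g_\tau(T)\subset\R^4$. For any representations of
the tori $g_\tau(T)$ that depend continuously on $\tau$, the sets
$\M(\D_\tau)$ and $\M(\D_\tau^\vee)$ are independent of $\tau$.
\end{corollary}

{\it Proof}. Let $\Psi$ and $\Psi'$ belong to two representations of one
torus. The computation in Lemma \ref{real}, applied to $H=\Psi'\Psi^{-1}$,
gives $H=\mathrm{diag}(h,\bar h)$ and $\theta\wedge dH=Q'H-HQ$. So $h$ is
entire, has no zeros, and has the real multiplier $\hat\kappa'/\hat\kappa$.
Its logarithmic derivative is entire and periodic, hence a constant $b$.
Thus $\hat\kappa'(\gamma)=e^{b\gamma}\hat\kappa(\gamma)$ with $e^{b\gamma}$
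real for all $\gamma\in\Lambda$, which allows only countably many $b$.

By Theorem \ref{main}, each $g_\tau(T)$ has a representation with
multiplier $\hat\kappa_0$ and with the multiplier sets of $\D_0$ and
$\D_0^\vee$. So the continuous function $\hat\kappa_\tau/\hat\kappa_0$
takes countably many values, and therefore equals $1$. By Lemma
\ref{closed}, two representations of one torus with the same $\hat\kappa$
have the same multiplier sets. \hfill$\Box$

\medskip

{\sc Remark 1.} Put $\chi=\Psi u$, $\tilde\chi=\tilde\Psi\tilde u$ and
$\omega=fu-\tilde u$. Then
$$
d\omega=\Phi\theta\chi,\qquad\tilde\chi=\chi-\Psi f^{-1}\omega.
$$
Up to notation, this is the Moutard transformation of \cite{T3,MT}.

\medskip

{\sc Remark 2.} Tori in $\R^3=\{f=f^\top\}$ are normalized by
$\psi=\varphi$, that is, $\Phi=\Psi^\top$. Our construction keeps this
normalization under translations of $\R^3$, under the rotations and
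dilations $f\mapsto q^\top fq$, and under $f\mapsto-f^{-1}$. For
$f\mapsto-f$ it is kept by the pair $\Phi H$, $H\Psi$ with
$H=\mathrm{diag}(i,-i)$, which has potential $-U$ and the same
$\hat\kappa$. So the proof also gives the invariance of the multiplier set
in $\R^3$ established in \cite{GS}.

\section{Example: the Clifford torus}\label{example}

We show that the isomorphism in Theorem \ref{main} can fail at
$\kappa=\hat\kappa$. Up to a similarity, the Clifford torus in $S^3$ is
$$
f=\begin{pmatrix}e^{is}&-e^{-it}\\e^{it}&e^{-is}\end{pmatrix},\qquad
z=s+it,\qquad\Lambda=2\pi(\Z+i\Z).
$$
It has a representation with constant potential \cite{T2,GT}. By Lemma
\ref{closed}, $\Ker\D(\hat\kappa)\cong E_1(f)$.

Let $W$ be the space of periodic $\C^2$-valued one-forms $\alpha$ such that
$\alpha$ and $f\alpha$ are both closed. We group the Fourier series of
$\alpha$ into the terms
$$
\alpha_{mn}=e^{i(ms+nt)}\begin{pmatrix}a\\ e^{i(s+t)}b\end{pmatrix},
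\qquad
f\alpha_{mn}=e^{i(ms+nt)}
\begin{pmatrix}e^{is}(a-b)\\ e^{it}(a+b)\end{pmatrix},
$$
where $a$ and $b$ are constant scalar one-forms depending on $(m,n)$. With
$\xi_{m,n}=m\,ds+n\,dt$, the closedness conditions read
$$
a\wedge\xi_{m,n}=b\wedge\xi_{m+1,n+1}
=(a-b)\wedge\xi_{m+1,n}=(a+b)\wedge\xi_{m,n+1}=0.
$$
The determinant of this linear system is $\pm(m(m+1)+n(n+1))$. It vanishes
for four pairs of integers, and for each of them the solution is unique up
to a factor:
$$
\begin{array}{c|cccc}
(m,n)&(0,0)&(-1,-1)&(-1,0)&(0,-1)\\ \hline
a&dt-ds&ds+dt&ds&dt\\
b&ds+dt&ds-dt&-dt&ds
\end{array}
$$
Hence $\dim W=4$. The table shows that the constant Fourier terms of
$\alpha$ and $f\alpha$ have the form $v\,(ds-dt)$ and $w\,(ds+dt)$, and
that $(v,w)\in\C^2\oplus\C^2$ are linear coordinates on $W$.

A closed periodic form has a periodic primitive exactly when its constant
term vanishes. So the differentials of the elements of $E_1(f)$ form the
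subspace $v=0$ of $W$. Adding the constants, we get
$$
\dim\Ker\D(\hat\kappa)=4.
$$

Now let $\tilde f=-(f-c)^{-1}$, where $c\ne0$ is a point outside the torus.
If $\tilde u\in E_1(\tilde f)$, then $d\tilde u=(f-c)\alpha$ with
$\alpha\in W$. The constant term $w\,(ds+dt)-cv\,(ds-dt)$ of this form must
vanish, which forces $v=w=0$. So $\tilde u$ is constant, and
$$
\dim\Ker\tilde\D(\hat\kappa)=2.
$$
The Clifford torus in $\R^3$ arises from a suitable $c$ on the three-sphere
containing the torus. In that case the loss of two dimensions matches the
two double points of the spectral curve described in \cite[\S5.1]{GT}.

\end{document}
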